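\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\allones}{\mathbf{1}}
\newcommand{\DW}{\mathsf{DW}}
\renewcommand{\DH}{\mathsf{DH}}
\newcommand{\DQ}{\mathsf{DQ}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AH}{AH}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xmpl}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title{Krein parameters and the size of Delsarte designs,\\ with applications to hemisystems}
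\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamberg and Lansdown proved that when suitable Krein parameters of an association scheme vanish, a Delsarte design either misses one more eigenspace or contains half of the vertices. We strengthen their theorem to an inequality which needs no Krein parameter to vanish and which is attained at every rational density. It gives linear equations for the dual distribution of a design under a weaker vanishing hypothesis, and we add a divisibility condition that can exclude the designs on half of the vertices. As applications we show that
(i) the dual polar space $\DW(2d-1,q)$, $d\ge 3$, has no nontrivial $m$-ovoid when $d>(p+1)/2$, where $p$ is the characteristic, and so has none for any $d\ge3$ when $p=3$;
(ii) the elliptic quadric $\Q^-(4n-1,q)$, $n\ge2$, has no relative hemisystem.
Result (ii) solves one problem of Bamberg and Lansdown, and (i) solves part of another.
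\end{abstract}

\section{Introduction}

The Krein parameters of an association scheme measure how the entrywise product of two eigenvectors spreads over the eigenspaces. A characteristic vector is its own entrywise square, so these parameters restrict the subsets of a scheme. In this paper we make that restriction quantitative (Theorem \ref{thm:main}), and we use an arithmetic refinement of it to show that two kinds of hemisystem do not exist. For the basic theory of association schemes we refer to \cite[Chapter 2]{BCN}.

Let $(\Omega,\mathcal R)$ be a $d$-class association scheme with eigenspaces $V_0,\ldots,V_d$, minimal idempotents $E_i$, multiplicities $m_i$ and Krein parameters $q_{ij}^h$. For $S\subseteq\{1,\ldots,d\}$, write $V_S$ for the sum of the $V_i$ with $i\in S$. The subsets $\theta\subseteq\Omega$ with $\chi_\theta\in V_0\perp V_S$ are the Delsarte $T$-designs for $T=\{1,\ldots,d\}\setminus S$. We begin from the main theorem of Bamberg and Lansdown.

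\begin{theorem}[{\cite[Theorem 1.3]{BL}}]\label{thm:BL}
Suppose that $\chi_\theta\in V_0\perp V_S$, and that $h\in S$ satisfies $q_{ij}^h=0$ for all $i,j\in S$. Then $\chi_\theta E_h=0$ or $|\theta|=\frac12|\Omega|$.
\end{theorem}

Its proof rests on a result of Cameron, Goethals and Seidel \cite[Proposition 5.1]{CGSKrein}. For the binary Hamming scheme the same mechanism underlies Fon-Der-Flaass's bound on correlation immunity \cite{FDF}. Theorem \ref{thm:BL} was used in \cite{BL} to exclude $m$-ovoids of generalised octagons of order $(s,s^2)$, and recently by Xu, Feng and Yu \cite{XFY} to exclude Steiner systems in polar spaces. It has two limitations. It gives no information once one of the parameters $q_{ij}^h$ is positive, and it gives no way to decide whether a design on half of the vertices exists.

Our main theorem addresses both. For a subset $\theta$, define its \emph{density} and its \emph{dual distribution} by
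\[
\lambda=\frac{|\theta|}{|\Omega|},\qquad \beta_i=\frac{\|\chi_\theta E_i\|^2}{|\Omega|}.
\]
Let $\kappa_{ijh}$ be the least of the three numbers
\[
\Big(1-\frac{\delta_{ij}}{m_i}\Big)q_{ij}^h,\qquad \Big(1-\frac{\delta_{jh}}{m_j}\Big)q_{jh}^i,\qquad \Big(1-\frac{\delta_{hi}}{m_h}\Big)q_{hi}^j .
\]
Finally, let $\nu_S$ be the greatest common divisor of the numbers $f\cdot f$, as $f$ runs over the vectors of $V_S$ with integer entries.

\begin{theorem}\label{thm:main}
Let $(\Omega,\mathcal R)$ be an association scheme, and let $\theta\subseteq\Omega$ satisfy $\chi_\theta\in V_0\perp V_S$. Then for all real numbers $c_h$ $(h\in S)$,
\begin{equation}\label{eq:main}
|1-2\lambda|\;\Big|\sum_{h\in S}c_h\beta_h\Big|\;\le\;\frac13\sum_{i,j,h\in S}|c_i+c_j+c_h|\,\sqrt{\kappa_{ijh}\,\beta_i\beta_j\beta_h}.
\end{equation}
Moreover, if $c_i+c_j+c_h=0$ for all $i,j,h\in S$ with $q_{ij}^h\neq0$, then at least one of the following holds:
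\begin{enumerate}[(a)]
\item $\sum_{h\in S}c_h\beta_h=0$;
\item $|\theta|=\frac12|\Omega|$ and $\nu_S$ divides $|\Omega|$.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:proof}. Theorem \ref{thm:BL} follows from the second statement by taking $c_h=1$ for one index $h$ and $c_i=0$ for the others. Other weights give equations for designs to which Theorem \ref{thm:BL} does not apply (Section \ref{sec:bipartite}). With a single nonzero weight, \eqref{eq:main} bounds each $\beta_h$ from above, complementing Delsarte's inequality $\beta_h\ge0$. Recall that $\theta$ is an \emph{intriguing set of type $h$} if $\chi_\theta\in V_0\perp V_h$.

\begin{corollary}\label{cor:single}
If $\chi_\theta\in V_0\perp V_S$ and $h\in S$, then
\[
(1-2\lambda)^2\,\beta_h\le\lambda^2(1-\lambda)^2\sum_{i,j\in S}q_{ij}^h .
\]
A nonempty proper intriguing set of type $h$ satisfies
\begin{equation}\label{eq:intriguing}
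\frac{(1-2\lambda)^2}{\lambda(1-\lambda)}\le\Big(1-\frac1{m_h}\Big)q_{hh}^h .
\end{equation}
\end{corollary}

\begin{xmpl}\label{ex:star}
In the Johnson scheme $J(N,k)$, where $N\ge3$ and $1\le k\le N/2$, the $k$-subsets containing a fixed element form an intriguing set of type $1$ and density $k/N$. This set and its complement both attain \eqref{eq:intriguing}; see Remark \ref{rem:equality}. So \eqref{eq:intriguing} is attained for every rational $\lambda$ with $0<\lambda<1$.
\end{xmpl}

The divisibility in (b) is easy to prove, and the work in applying it lies in finding divisors of $\nu_S$. We do this for two families in which \cite{BL} leaves the case $|\theta|=\frac12|\Omega|$ as an open problem.

The first consists of dual polar spaces. For $d\ge3$, every nontrivial $m$-ovoid of $\DQ(2d,q)$, $\DW(2d-1,q)$ or $\DH(2d-1,q^2)$ is a hemisystem \cite{BLL}, and \cite[Section 6]{BL} asks when hemisystems exist. Lansdown and Niemeyer \cite{LN} constructed them in $\DQ(2d,q)$ for all odd $q$. For $\DW(2d-1,q)$ with $q$ odd, the only earlier non-existence results for hemisystems that we know come from computer searches over the smallest fields \cite{BLL}.

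\begin{theorem}\label{thm:DW}
Let $q$ be a power of the prime $p$, and let $d\ge3$ and $d>(p+1)/2$. Then $\DW(2d-1,q)$ has no nontrivial $m$-ovoid, and hence neither has $\DH(2d-1,q^2)$.
\end{theorem}

This settles the symplectic case completely in characteristic $3$. In every other odd characteristic it leaves only finitely many ranks, independently of $q$; we do not settle those ranks. For the Hermitian spaces, Adriaensen, De Beule, D'haeseleer and Mattheus \cite{ADDM} derive non-existence, without our restriction on $p$, from Vanhove's construction \cite{Vanhove} and a non-existence theorem for distance-regular graphs. We do not use that argument, and for $\DH$ we claim only an independent proof in our range. The symplectic statement is the stronger one, since hemisystems pass from $\DH$ to $\DW$.

The second family consists of the relative hemisystems of elliptic quadrics. They exist in $\Q^-(4n+1,q)$ for $q$ even and $n\ge2$, and they do not exist in $\Q^-(7,2)$ \cite{CP}. The question for $\Q^-(4n-1,q)$ is posed in \cite[Section 7]{BL}.

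\begin{theorem}\label{thm:relative}
For every prime power $q$ and every $n\ge2$, the quadric $\Q^-(4n-1,q)$ has no nontrivial relative $m$-ovoid. In particular, it has no relative hemisystem.
\end{theorem}

Here the divisor of $\nu_S$ comes from a congruence of Gavrilyuk, Metsch and Pavese \cite{GMP}, who used it to restrict ordinary $m$-ovoids. Their work is the closest precedent we know for condition (b).

\section{Background and notation}

All association schemes in this paper are symmetric. Vectors are real row vectors indexed by $\Omega$, the all-ones vector is $\allones$, and $\circ$ is the entrywise product. The Krein parameters are defined by
\[
E_i\circ E_j=\frac1{|\Omega|}\sum_{h=0}^d q_{ij}^hE_h .
\]
They are nonnegative, and $m_hq_{ij}^h$ is symmetric in $i,j,h$. We compute them as follows.

\begin{lemma}[{see \cite[Sections 2.2 and 2.3]{BCN}}]\label{lem:cosines}
Let $k_\ell$ be the valency of the $\ell$-th relation, and let $E_h$ have the entry $m_hu_\ell/|\Omega|$ on that relation. Then
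\[
\frac{|\Omega|}{m_h}=\sum_{\ell=0}^d k_\ell u_\ell^2,\qquad q_{hh}^h=\frac{m_h^2}{|\Omega|}\sum_{\ell=0}^d k_\ell u_\ell^3 .
\]
\end{lemma}

Consider a point-line geometry with $s+1$ points on each line and a constant number of lines on each point. A set of points is an \emph{$m$-ovoid} if it has exactly $m$ points on each line; its density is then $m/(s+1)$. It is \emph{nontrivial} if $0<m<s+1$, and it is a \emph{hemisystem} if $m=(s+1)/2$.

For generalised quadrangles and dual polar spaces we use the distance scheme of the collinearity graph, of diameter $d$. The vectors that sum to zero on every line form the eigenspace $V_d$ of the least eigenvalue, and for this eigenspace $u_\ell=(-s)^{-\ell}$ (see \cite[Sections 6.4 and 9.4]{BCN}, or \cite[Section 2.2 and Lemma 3.1]{XFY} for dual polar spaces). Thus $m$-ovoids are intriguing sets of type $d$.

\section{Proof of the main result}\label{sec:proof}

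Put $v_i=\chi_\theta E_i$, and define
\[
\tau_{ijh}=\frac1{|\Omega|}\sum_{x\in\Omega}v_i(x)v_j(x)v_h(x),
\]
which is symmetric in $i,j,h$. The norm computation in the next lemma is the standard one behind \cite[Proposition 5.1]{CGSKrein}.

\begin{lemma}\label{lem:triple}
For $i,j,h\ge1$ we have $\tau_{ijh}^2\le\kappa_{ijh}\beta_i\beta_j\beta_h$.
\end{lemma}

\begin{proof}
Let $B=E_i\diag(v_h)E_j$, and give matrices the trace inner product. Then
\begin{equation}\label{eq:normB}
\|B\|^2=\tr\big(E_i\diag(v_h)E_j\diag(v_h)\big)=v_h(E_i\circ E_j)v_h^\top=q_{ij}^h\beta_h .
\end{equation}
Also $|\Omega|\tau_{ijh}=\langle B,v_i^\top v_j\rangle$ and $\|v_i^\top v_j\|^2=|\Omega|^2\beta_i\beta_j$. The Cauchy--Schwarz inequality gives $\tau_{ijh}^2\le q_{ij}^h\beta_i\beta_j\beta_h$.

Suppose that $i=j$. Since $E_i$ has constant diagonal and $v_h\cdot\allones=0$, we have $\langle B,E_i\rangle=\tr B=0$. So we may replace $v_i^\top v_i$ by $v_i^\top v_i-m_i^{-1}\|v_i\|^2E_i$, whose squared norm is $(1-1/m_i)\|v_i\|^4$. This gives the extra factor $1-1/m_i$. Permuting $i,j,h$ completes the proof.
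\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w=\chi_\theta-\lambda\allones=\sum_{i\in S}v_i$. Its entries are $1-\lambda$ and $-\lambda$, so
\begin{equation}\label{eq:square}
w\circ w=(1-2\lambda)w+\lambda(1-\lambda)\allones .
\end{equation}
Taking the inner product with $v_h$, for $h\in S$, gives $(1-2\lambda)\beta_h=\sum_{i,j\in S}\tau_{ijh}$. Multiply by $c_h$, sum over $h$, and use the symmetry of $\tau$:
\[
(1-2\lambda)\sum_{h\in S}c_h\beta_h=\frac13\sum_{i,j,h\in S}(c_i+c_j+c_h)\,\tau_{ijh}.
\]
Now \eqref{eq:main} follows from Lemma \ref{lem:triple}.

Under the additional hypothesis, every term on the right of \eqref{eq:main} is zero. If (a) fails, then $\lambda=\frac12$. In that case $f=2\chi_\theta-\allones$ is a vector of $V_S$ with entries $\pm1$, so $\nu_S$ divides $f\cdot f=|\Omega|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
The inner product of \eqref{eq:square} with $\allones$ gives $\sum_{i\in S}\beta_i=\lambda(1-\lambda)$. Take $c_h=1$ and all other weights zero. Since $\kappa$ is symmetric, \eqref{eq:main} and the Cauchy--Schwarz inequality give
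\[
|1-2\lambda|\,\beta_h\le\sqrt{\beta_h}\sum_{i,j\in S}\sqrt{\kappa_{ijh}\beta_i\beta_j}\le\sqrt{\beta_h}\;\lambda(1-\lambda)\Big(\sum_{i,j\in S}\kappa_{ijh}\Big)^{1/2}.
\]
The first claim follows as $\kappa_{ijh}\le q_{ij}^h$. For the second, take $S=\{h\}$, so that $\beta_h=\lambda(1-\lambda)>0$.
\end{proof}

\begin{remark}\label{rem:equality}
Let $\theta$ be a nonempty proper intriguing set of type $h$, with $m_h>1$, and regard $B=E_h\diag(w)E_h$ as a symmetric operator on $V_h$. It has trace zero, and $wB=(1-2\lambda)w$ by \eqref{eq:square}. By \eqref{eq:normB}, the squares of its eigenvalues sum to $q_{hh}^h\lambda(1-\lambda)$. Hence equality holds in \eqref{eq:intriguing} precisely when the other $m_h-1$ eigenvalues are equal. This happens whenever the automorphisms of the scheme that fix $\theta$ act irreducibly on $V_h\cap w^\perp$. In Example \ref{ex:star} that space is the irreducible $(N-2)$-dimensional standard module of the symmetric group $S_{N-1}$.
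\end{remark}

\section{Designs in $Q$-bipartite schemes}\label{sec:bipartite}

In a $Q$-bipartite scheme, $q_{ij}^h=0$ whenever $i+j+h$ is odd. It is shown in \cite[Section 4]{BL} that a nonempty proper design has density $\frac12$ if every element of $S$ is odd. Weights of both signs allow $S$ to have even elements too.

\begin{corollary}\label{cor:bipartite}
Let $(\Omega,\mathcal R)$ be $Q$-bipartite, let $\chi_\theta\in V_0\perp V_S$, and suppose that $q_{ij}^h=0$ for all even $i,j,h\in S$. If $|\theta|\neq\frac12|\Omega|$, then
\[
\sum_{h\in S,\ h\text{ odd}}\beta_h=\tfrac23\lambda(1-\lambda),\qquad \sum_{h\in S,\ h\text{ even}}\beta_h=\tfrac13\lambda(1-\lambda).
\]
\end{corollary}

\begin{proof}
Put $c_h=1$ for odd $h$ and $c_h=-2$ for even $h$. If $i,j,h\in S$ and $q_{ij}^h\ne0$, then exactly two of $i,j,h$ are odd, so $c_i+c_j+c_h=0$. By Theorem \ref{thm:main} the first sum is twice the second, and together they make $\lambda(1-\lambda)$.
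\end{proof}

\begin{xmpl}
The Hamming scheme $H(n,2)$ is $Q$-bipartite, and $q_{ij}^h=0$ when $i+j+h>2n$. So Corollary \ref{cor:bipartite} applies whenever all even elements of $S$ exceed $2n/3$. For instance, let $\theta$ be the dual of the code $\{00000,11100,00111,11011\}$. Then $S=\{3,4\}$, $\lambda=\frac14$, $\beta_3=\frac18$ and $\beta_4=\frac1{16}$. Since $q_{33}^4$ and $q_{34}^3$ are nonzero, Theorem \ref{thm:BL} applies to neither element of $S$.
\end{xmpl}

\section{Generalised quadrangles}

For generalised quadrangles, \eqref{eq:intriguing} combines two classical results into one inequality.

\begin{corollary}\label{cor:GQ}
If a generalised quadrangle of order $(s,t)$, with $s,t>1$, has a nontrivial $m$-ovoid, then
\[
s^2(s+t)^2(s+1-2m)^2\le m(s+1-m)(s-1)^2(s^2-t)(s^2t+st+s+t).
\]
\end{corollary}

\begin{proof}
The valencies are $1$, $s(t+1)$ and $s^2t$, and $|\Omega|=(s+1)(st+1)$. Lemma \ref{lem:cosines} gives
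\[
m_2=\frac{s^2(st+1)}{s+t},\qquad \Big(1-\frac1{m_2}\Big)q_{22}^2=\frac{(s-1)^2(s^2-t)(s^2t+st+s+t)}{s^2(s+t)^2}.
\]
Substitute this and $\lambda=m/(s+1)$ in \eqref{eq:intriguing}.
\end{proof}

For $t=s^2$ we recover the theorem of \cite{CGSStrongly} that a nontrivial $m$-ovoid is a hemisystem. For $m=1$ the inequality simplifies to $t\le s^2-s$, the known bound for a quadrangle with an ovoid \cite[1.8.3]{PT}.

\section{Dual polar spaces}\label{sec:DW}

The point set $\Omega$ of $\DW(2d-1,q)$ consists of the totally isotropic $d$-subspaces of the symplectic space $\F_q^{2d}$. The lines are the totally isotropic $(d-1)$-subspaces, and each has $q+1$ points. The distance between two points is $\partial(L,L')=d-\dim(L\cap L')$. By \cite[Section 9.4]{BCN} and the $q$-binomial theorem, the valencies satisfy $\sum_\ell k_\ell z^\ell=\prod_{j=1}^d(1+q^jz)$. So Lemma \ref{lem:cosines} gives
\begin{equation}\label{eq:DWparams}
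|\Omega|=\prod_{j=1}^d(1+q^j),\qquad \frac{|\Omega|}{m_d}=\prod_{j=1}^d(1+q^{j-2}),\qquad q_{dd}^d=\frac{m_d^2}{|\Omega|}\prod_{j=1}^d(1-q^{j-3}).
\end{equation}
We will deduce Theorem \ref{thm:DW} from the following result.

\begin{theorem}\label{thm:nu}
Let $q=p^e$ with $p$ an odd prime, and let $2d>p+1$. If $f$ is an integer-valued function on the points of $\DW(2d-1,q)$ which sums to zero on every line, then $p$ divides $f\cdot f$. That is, $p$ divides $\nu_{\{d\}}$.
\end{theorem}

The proof transfers $f$ to a function on $\F_{q^2}^d$, as in the Weil representation, and estimates the moments of that function $p$-adically. The use of Teichm\"uller monomials and their digits follows the $p$-adic theory of exponential sums \cite{AS} and of incidence matrices \cite{CSX}. The related lattices spanned by the generators of a Hermitian variety have been studied in \cite{DT,Shimada,Harashita}; we need no results from those papers.

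Until the end of the proof of Theorem \ref{thm:nu}, we assume its hypotheses on $q$ and $d$. In particular $d\ge3$. Let $K$ be a sufficiently large finite extension of $\mathbb Q_p$, with ring of integers $R$ and valuation normalised by $\ord p=1$. Let $\omega\colon\F_{q^2}\to R$ be the Teichm\"uller map, which is multiplicative and has $\omega(0)=0$. The Artin--Hasse series
\[
\AH(u)=\exp\Big(\sum_{k\ge0}u^{p^k}/p^k\Big)
\]
lies in $1+u+u^2\Z_p[[u]]$. We quote one standard fact about it.

\begin{lemma}[{Dwork \cite[Section 4]{Dwork}; see also \cite{AS}}]\label{lem:Dwork}
There is $\gamma\in R$ with $\ord\gamma=1/(p-1)$ such that $\zeta=\AH(\gamma)$ is a primitive $p$-th root of unity and, for every subfield $\F_{p^k}$ of $\F_{q^2}$ and every $y\in\F_{p^k}$,
\[
\zeta^{\Tr(y)}=\prod_{r=0}^{k-1}\AH\big(\gamma\,\omega(y)^{p^r}\big),
\]
where $\Tr$ is the trace from $\F_{p^k}$ to $\F_p$.
\end{lemma}

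Let $\psi(a)=\zeta^{\Tr(a)}$ for $a\in\F_q$. For $x\in\F_{q^2}^d$ write $\bar x=(x_1^q,\ldots,x_d^q)$. For a symmetric $d\times d$ matrix $A$ over $\F_q$ we have $xA\bar x^\top\in\F_q$, and we define
\[
\psi_A(x)=\psi(xA\bar x^\top).
\]
Let $\mathcal F$ be the ring of functions $\F_{q^2}^d\to R$, and let $\mathcal A$ be the $R$-span of the $\psi_A$. It is a subring of $\mathcal F$, because $\psi_A\psi_B=\psi_{A+B}$. Each $\psi_A$ is unchanged by the substitution $x\mapsto\bar x$, and by $x\mapsto ux$ when $u^{q+1}=1$. For $K$-valued functions $g,g'$ on $\F_{q^2}^d$, put $\langle g,g'\rangle=\sum_xg(x)g'(x)$.

\begin{lemma}\label{lem:model}
Let $f\in V_d$ have integer entries. Then there are $\phi,\phi'$ in the $K$-span of the $\psi_A$ such that
\[
\langle\phi,\mathcal A\rangle\subseteq q^dR,\qquad\langle\phi',\mathcal A\rangle\subseteq q^dR,\qquad\langle\phi,\phi'\rangle=\frac{m_d}{|\Omega|}\,f\cdot f .
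\]
\end{lemma}

\begin{proof}
For $L\in\Omega$, let $g_L(L')=(-q)^{-\partial(L,L')}$. Then $g_L$ is $|\Omega|/m_d$ times row $L$ of $E_d$, so
\begin{equation}\label{eq:reproduce}
v\cdot g_L=\frac{|\Omega|}{m_d}\,v(L)\qquad(v\in V_d).
\end{equation}
Take the standard symplectic form on $\F_q^d\oplus\F_q^d$, and let $L_\infty=0\oplus\F_q^d$. The points at distance $d$ from $L_\infty$ are the subspaces $L_A=\{(y,yA):y\in\F_q^d\}$ with $A$ symmetric, and $\partial(L_A,L_B)=\rank(A-B)$.

A point at distance $i<d$ from $L_\infty$ lies on a line whose other points are all at distance $i+1$. By downward induction on $i$, a vector of $V_d$ that vanishes at every $L_A$ is zero. By \eqref{eq:reproduce}, the rational vectors $g_{L_A}$ therefore span $V_d$, and we can write $f=\sum_Ab_Ag_{L_A}$ with $b_A\in\mathbb Q$.

For $a\in\F_q^*$ we have $\sum_{y\in\F_{q^2}}\psi(ay^{q+1})=1-(q+1)=-q$. Diagonalising $A-B$ by a congruence over $\F_q$, we obtain
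\[
\langle\psi_A,\psi_{-B}\rangle=q^{2d}(-q)^{-\rank(A-B)}=q^{2d}g_{L_A}(L_B).
\]
Set $\phi=q^{-d}\sum_Ab_A\psi_A$ and $\phi'=q^{-d}\sum_Ab_A\psi_{-A}$. Then $\langle\phi,\psi_{-B}\rangle=\langle\phi',\psi_B\rangle=q^df(L_B)\in q^d\Z$. Finally $\langle\phi,\phi'\rangle=\sum_Bb_Bf(L_B)$, which equals $(m_d/|\Omega|)\,f\cdot f$ by \eqref{eq:reproduce}.
\end{proof}

We next find many elements of $\mathcal A$. Fix a square root of $\gamma$ in $R$. For $1\le i\le d$ and $r\in\Z/2e\Z$, define $\xi_{i,r}\in\mathcal F$ by
\[
\xi_{i,r}(x)=\gamma^{1/2}\,\omega(x_i)^{p^r},
\]
and call $r$ its \emph{level}. With $\eta=\gamma^{(p-1)/2}$ we have
\begin{equation}\label{eq:lower}
\xi_{i,r-1}^{\,p}=\eta\,\xi_{i,r},\qquad\ord\eta=\tfrac12 .
\end{equation}
Put $z_{ijr}=\xi_{i,r}\xi_{j,r+e}+\xi_{j,r}\xi_{i,r+e}$. This depends only on $r$ modulo $e$.

\begin{lemma}\label{lem:z}
Every $z_{ijr}$ lies in $\mathcal A$.
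\end{lemma}

\begin{proof}
Let $\mathfrak b_k$ be the $R$-span of all products of at least $k$ of the $z_{ijr}$, so that $\mathfrak b_k\subseteq\gamma^k\mathcal F$. As $\mathcal F$ is free of finite rank over the complete ring $R$, all of its $R$-submodules are closed.

Let $a\in\F_q$ and $i\ne j$, and let $A$ have the entry $a$ in positions $(i,j)$ and $(j,i)$ and zero elsewhere. Then $xA\bar x^\top$ is the trace of $ax_ix_j^q$ from $\F_{q^2}$ to $\F_q$. By Lemma \ref{lem:Dwork},
\[
\psi_A=\prod_{r=0}^{e-1}\AH(u_r)\AH(u_r'),\qquad u_r=\omega(a)^{p^r}\xi_{i,r}\xi_{j,r+e},\quad u_r'=\omega(a)^{p^r}\xi_{j,r}\xi_{i,r+e}.
\]
The part of degree $k$ of $\AH(u_r)\AH(u_r')$ is a symmetric polynomial over $\Z_p$. It is therefore a polynomial in $u_r+u_r'=\omega(a)^{p^r}z_{ijr}$ and $u_ru_r'=\frac14\omega(a)^{2p^r}z_{iir}z_{jjr}$, and it lies in $\mathfrak b_k$. Hence
\[
\psi_A-1\equiv\sum_{r=0}^{e-1}\omega(a)^{p^r}z_{ijr}\pmod{\mathfrak b_2}.
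\]
If instead $A$ has the single entry $a$ in position $(i,i)$, then $\psi_A=\prod_{r=0}^{e-1}\AH\big(\frac12\omega(a)^{p^r}z_{iir}\big)$, and the same congruence holds with $\frac12z_{iir}$ in place of $z_{ijr}$.

The characters $a\mapsto\omega(a)^{p^r}$ of $\F_q^*$ are distinct for $0\le r<e$, and $q-1$ is a unit of $R$. By orthogonality of characters, each $z_{ijr}$ is congruent modulo $\mathfrak b_2$ to an element of $\mathcal A$. Multiplying these congruences gives $\mathfrak b_k\subseteq\mathcal A+\mathfrak b_{k+1}$ for all $k\ge1$. So $\mathfrak b_1\subseteq\mathcal A+\gamma^k\mathcal F$ for every $k$, and the lemma follows because $\mathcal A$ is closed.
\end{proof}

Write $g^*(x)=g(\bar x)$, so that $\xi_{i,r}^*=\xi_{i,r+e}$, and let
\[
\mathcal M=\{g\in\mathcal F: g+g^*\in\mathcal A\}.
\]
Since $*$ fixes $\mathcal A$ pointwise, $\mathcal M$ is an $\mathcal A$-module. It contains $1$, and by Lemma \ref{lem:z} it contains each $\xi_{i,r}\xi_{j,r+e}$.

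A \emph{monomial} is a formal product of the $\xi_{i,r}$, which we also regard as an element of $\mathcal F$. It is \emph{reduced} if every exponent is at most $p-1$. For a monomial $M$ with $a_r$ factors of level $r$, put
\[
D_r=a_r-a_{r+e},\qquad t_r=-\frac1{q+1}\sum_{j=0}^{e-1}p^jD_{r+j}.
\]
Using $D_{r+e}=-D_r$, one checks that $(t_r)$ is the unique solution of
\begin{equation}\label{eq:type}
t_{r+e}=-t_r,\qquad p\,t_{r+1}-t_r=D_r\qquad(r\in\Z/2e\Z).
\end{equation}
If $u^{q+1}=1$, then the substitution $x\mapsto ux$ multiplies $M$ by $\omega(u)^k$, where $k$ is the integer $\sum_{j=0}^{e-1}p^jD_j=-(q+1)t_0$. We therefore call $M$ \emph{invariant} if $t_0\in\Z$. In that case all the $t_r$ are integers, by \eqref{eq:type}.

To \emph{lower} a factor $\xi_{i,r}$ of a monomial is to replace it by $\xi_{i,r-1}^{\,p}$. By \eqref{eq:lower}, this multiplies the function by $\eta$. By \eqref{eq:type}, it increases $t_r$ by $1$, decreases $t_{r+e}$ by $1$, and leaves the other terms of $t$ unchanged. Define $\mu(t)=|t|$ for $t\neq0$, and $\mu(0)=2$.

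\begin{lemma}\label{lem:cut}
Let $M$ be an invariant monomial with $t_\rho=0$ for some $\rho$. Then $\eta^cM\in\mathcal M$, where $c=\sum_{r=1}^{e-1}\mu(t_{\rho+r})$.
\end{lemma}

\begin{proof}
The argument is unaffected by a shift of all levels, so we take $\rho=0$. We prove the following by induction on $k$, for $0\le k\le e-1$: if $t_0=0$ and every factor of $M$ has level congruent to one of $0,\ldots,k$ modulo $e$, then $\eta^{\mu(t_1)+\cdots+\mu(t_k)}M\in\mathcal M$. The case $k=e-1$ is the lemma.

We have $t_e=0$, and $D_r=0$ for $k<r<e$. So \eqref{eq:type} gives $t_{k+1}=0$ and $D_k=-t_k$. Write $M=M'Z$, where $M'$ consists of the factors of levels $k$ and $k+e$. Put $X_i=\xi_{i,k}$ and $Y_i=\xi_{i,k+e}$. Then
\[
2X_iX_jY_l=z_{jlk}X_i+z_{ilk}X_j-z_{ijk}X_l ,
\]
and the same identity holds with $X$ and $Y$ interchanged. Apply these identities for as long as possible. By Lemma \ref{lem:z}, this expresses $M'$ as an $\mathcal A$-linear combination of monomials $N$ in the $X_i$ and $Y_i$ with the same value of $D_k$, each of which involves only the $X_i$, or only the $Y_i$, or has the form $X_iY_j$. Thus $\deg N\le\mu(t_k)$, and $NZ$ has the same sequence $t$ as $M$.

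If $k=0$, then $Z=1$ and $D_0=0$. So each $N$ is $1$ or some $X_iY_j$, and $M\in\mathcal M$. If $k\ge1$, lower every factor of $N$. The resulting monomial equals $\eta^{\deg N}NZ$ as a function. Its levels are congruent to $0,\ldots,k-1$ modulo $e$, and its terms $t_0,\ldots,t_{k-1}$ are those of $M$. By induction, $\eta^{\mu(t_1)+\cdots+\mu(t_k)}NZ\in\mathcal M$ for each $N$, and the claim follows.
\end{proof}

The next lemma is where the hypothesis $2d>p+1$ is needed.

\begin{lemma}\label{lem:reduced}
If $M$ is a reduced invariant monomial, then $\eta^{e(d-1)-1}M\in\mathcal M$.
\end{lemma}

\begin{proof}
We have $0\le a_r\le d(p-1)$, so $|t_r|\le d(q-1)/(q+1)<d$. As $d\ge3$, it follows that $\mu(t_r)\le d-1$ for all $r$. If some $t_\rho$ is zero, then Lemma \ref{lem:cut} applies with $c\le(e-1)(d-1)\le e(d-1)-1$.

Suppose that no $t_r$ is zero. Since $t_{r+e}=-t_r$, there is $\rho$ with $t_\rho<0<t_{\rho+1}$. Then
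\[
d(p-1)\ge a_\rho\ge D_\rho=p\,|t_{\rho+1}|+|t_\rho| .
\]
If $|t_\rho|=|t_{\rho+1}|=d-1$, this gives $2d\le p+1$, contrary to hypothesis. The sequence $|t_r|$ has period $e$, so we conclude that
\[
\sum_{r=0}^{e-1}|t_{\rho+r}|\le e(d-1)-1 .
\]
As $a_\rho\ge|t_\rho|$, we can lower $|t_\rho|$ factors of level $\rho$. The new monomial equals $\eta^{|t_\rho|}M$ as a function. Its $\rho$-th term is zero, and $t_{\rho+1},\ldots,t_{\rho+e-1}$ are unchanged. Applying Lemma \ref{lem:cut} to it completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
Take $\phi$ and $\phi'$ from Lemma \ref{lem:model}, and put $Q=q^2$. Let $\sigma(k)$ be the sum of the base-$p$ digits of $k$. For $\mathbf k\in\{0,\ldots,Q-1\}^d$, put $\sigma(\mathbf k)=\sum_i\sigma(k_i)$ and $\omega^{\mathbf k}(x)=\prod_i\omega(x_i)^{k_i}$, with $0^0=1$. Then $M=\gamma^{\sigma(\mathbf k)/2}\omega^{\mathbf k}$ is a reduced monomial.

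If $M$ is not invariant, then $\langle\phi,M\rangle=0$, because $\phi(ux)=\phi(x)$ whenever $u^{q+1}=1$. Since $\phi^*=\phi$, every $g\in\mathcal M$ satisfies $2\langle\phi,g\rangle=\langle\phi,g+g^*\rangle\in q^dR$. So by Lemma \ref{lem:reduced}, in all cases
\begin{equation}\label{eq:moment}
\ord\langle\phi,\omega^{\mathbf k}\rangle\ge de-\frac{e(d-1)-1}2-\frac{\sigma(\mathbf k)}{2(p-1)} .
\end{equation}
The same bound holds for $\phi'$.

For $x,y\in\F_Q$, orthogonality of characters gives
\[
\delta_{xy}=\big(1-\omega(x)^{Q-1}\big)\big(1-\omega(y)^{Q-1}\big)+\frac1{Q-1}\Big(\omega(x)^{Q-1}\omega(y)^{Q-1}+\sum_{k=1}^{Q-2}\omega(x)^k\omega(y)^{Q-1-k}\Big).
\]
Write the right side as $\sum_{k,l}C(k,l)\,\omega(x)^k\omega(y)^l$. The nonzero coefficients are the units $C(k,Q-1-k)$ for $0\le k\le Q-1$, together with $C(0,0)=1$ and $C(Q-1,Q-1)=Q/(Q-1)$. Since $\sigma(k)+\sigma(Q-1-k)=2e(p-1)$, each of them satisfies
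\begin{equation}\label{eq:coeff}
\ord C(k,l)\ge\frac{\sigma(k)+\sigma(l)}{2(p-1)}-e .
\end{equation}
Using this expansion in each of the $d$ coordinates, we have
\[
\langle\phi,\phi'\rangle=\sum_{\mathbf k,\mathbf l}\Big(\prod_{i=1}^dC(k_i,l_i)\Big)\langle\phi,\omega^{\mathbf k}\rangle\langle\phi',\omega^{\mathbf l}\rangle .
\]
By \eqref{eq:moment} and \eqref{eq:coeff}, every term has valuation at least
\[
2de-\big(e(d-1)-1\big)-de=e+1 .
\]
On the other hand, $\ord(m_d/|\Omega|)=e$ by \eqref{eq:DWparams}, as $p$ is odd. So Lemma \ref{lem:model} gives $\ord(f\cdot f)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DW}]
Let $\theta$ be a nontrivial $m$-ovoid of $\DW(2d-1,q)$. It is an intriguing set of type $d$ with $\beta_d>0$, and $q_{dd}^d=0$ by \eqref{eq:DWparams}. So alternative (b) of Theorem \ref{thm:main} holds with $S=\{d\}$. Hence $m=(q+1)/2$, so that $q$ is odd, and $\nu_{\{d\}}$ divides $|\Omega|$. But $p$ divides $\nu_{\{d\}}$ by Theorem \ref{thm:nu}, whereas $|\Omega|\equiv1\pmod p$. This is a contradiction.

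Extension of scalars embeds $\DW(2d-1,q)$ in $\DH(2d-1,q^2)$, taking lines to whole lines (see \cite{BLL}). So an $m$-ovoid of the latter restricts to an $m$-ovoid of the former.
\end{proof}

\begin{remark}
The schemes of $\DW(2d-1,q)$ and $\DQ(2d,q)$ have the same intersection numbers, and hence the same Krein parameters. For odd $q$ the latter has hemisystems \cite{LN}, so its invariant $\nu_{\{d\}}$ is prime to $p$. Thus $\nu_S$ is not determined by the parameters of a scheme, and no argument using only those parameters can prove the symplectic case of Theorem \ref{thm:DW} for odd $q$.
\end{remark}

\begin{problem}
Can $\DW(2d-1,q)$ have a hemisystem when $3\le d\le(p+1)/2$?
\end{problem}

\section{The generalised Penttila--Williford scheme}

Let $\mathcal Q=\Q^-(2r+1,q)$, with polarity $\perp$. Fix a point $N$ of $\PG(2r+1,q)$ off $\mathcal Q$, let $\Pi=N^\perp$, and put $\Omega=\mathcal Q\setminus\Pi$. Then $|\Omega|=q^r(q^r-1)$. A \emph{relative $m$-ovoid} is a subset of $\Omega$ with exactly $m$ points on each generator not contained in $\Pi$. It is nontrivial if it is neither empty nor $\Omega$, and it is a \emph{relative hemisystem} if it contains half of $\Omega$. For $r\ge2$, Cossidente and Pavese \cite[Theorem 2.4]{CP} proved that every nontrivial relative $m$-ovoid is a relative hemisystem.

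For $q>2$ and $r\ge2$, Bamberg and Lansdown \cite[Section 7]{BL} define a $4$-class scheme on $\Omega$ in which $q_{11}^1=0$ and the relative $m$-ovoids are intriguing sets of type $1$. The vectors of $V_1$ sum to zero on each generator, so the next lemma says that $q+1$ divides $\nu_{\{1\}}$. It is contained in the case $m=0$ of the congruence for weighted $m$-ovoids in \cite[Section 2]{GMP}. We include their counting argument, which is short in this case.

\begin{lemma}[{Gavrilyuk, Metsch and Pavese \cite{GMP}}]\label{lem:GMP}
Let $f\colon\mathcal Q\to\Z$ vanish on $\Pi$ and sum to zero on every generator. Then $q+1$ divides $f\cdot f$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ the generators are points, so $f=0$. Let $r\ge2$, extend $f$ by zero to $\PG(2r+1,q)$, and write $f(U)=\sum_{X\in U}f(X)$.

Summing over all generators gives $f(\mathcal Q)=0$. If $X\notin\mathcal Q$, summing over the generators in $X^\perp$ gives $f(X^\perp)=0$. If $X\in\mathcal Q$, we sum over the generators through $X$; there are $q^r+1$ times as many of these as there are through a line of $\mathcal Q$. In both cases
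\[
f(X^\perp)=-q^rf(X).
\]
Summing this over the points of any projective line $\ell$ gives $f(\ell^\perp)=-q^{r-1}f(\ell)$.

Choose $P\in\mathcal Q\cap\Pi$, so that $f(P)=0$. The lines of $\mathcal Q$ through $P$ are the points of a quadric $\Q^-(2r-1,q)$ in $P^\perp/P$. The function $\tilde f\colon\ell\mapsto f(\ell)$ on this quadric sums to zero on generators, and vanishes on the nondegenerate hyperplane $(\Pi\cap P^\perp)/P$. By induction, $q+1$ divides $\tilde f\cdot\tilde f$.

Now sum $f(X)f(Y)$ over the pairs of points of $\mathcal Q$ with $X\in P^\perp$, $Y\notin P^\perp$ and $Y\in X^\perp$. For fixed $Y$, the sum of the $f(X)$ is $f((PY)^\perp)=-q^{r-1}f(Y)$. For fixed $X\ne P$, the sum of the $f(Y)$ is $f(X^\perp)-f((PX)^\perp)=-q^rf(X)+q^{r-1}f(PX)$. Hence
\[
-\sum_{Y\notin P^\perp}f(Y)^2=-q\sum_{X\in P^\perp}f(X)^2+\tilde f\cdot\tilde f .
\]
So $f\cdot f=(q+1)\sum_{X\in P^\perp}f(X)^2-\tilde f\cdot\tilde f$, which is divisible by $q+1$.
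\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Here $r=2n-1$ is odd. Suppose that $\theta$ is a nontrivial relative $m$-ovoid. By \cite[Theorem 2.4]{CP} it is a relative hemisystem. Every point of $\Omega$ lies on the same number of generators, and every generator not in $\Pi$ has $q^{r-1}$ points in $\Omega$, so $m=\frac12q^{r-1}$. Let $f$ be $1$ on $\theta$, $-1$ on $\Omega\setminus\theta$, and $0$ on $\mathcal Q\cap\Pi$. Then Lemma \ref{lem:GMP} shows that $q+1$ divides $f\cdot f=q^r(q^r-1)$. Since $r$ is odd, $q^r(q^r-1)\equiv2\pmod{q+1}$, a contradiction.
\end{proof}

Together with the constructions in \cite{CP}, this shows that for $r\ge3$ and $q$ even, $\Q^-(2r+1,q)$ has a relative hemisystem if and only if $r$ is even.

\end{document}
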